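\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bom}{\underline{\boldsymbol{\omega}}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sign}{sign}
\setlist[enumerate]{itemsep=0.3em, leftmargin=2.5em}

\title[Special Lagrangians under arbitrary circle collapse]{Special Lagrangians and Graphs under Arbitrary Circle Collapse on K3}
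\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let hyperk\"ahler $K3$ surfaces collapse in any manner to $\T^3/\Z_2$. We determine all subsets of zero area in the base which are limits of connected special Lagrangian cycles. The collapse marks sixteen points, counted with multiplicity. The limits are the closed straight lines, together with the segments which contain at least two marked points and end at marked or orbifold points. No bound on area or genus is assumed. Closed lines lift to smooth tori, and such segments lift to smooth spheres when their interior is unmarked. This extends the lifting theorem of Picard and Trinca for particular glued sequences to a two-way correspondence for all sequences.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
When Calabi--Yau manifolds collapse, their calibrated submanifolds are expected to degenerate to graphs in the limit space \cite{SYZ,Mikhalkin,DS}. This expectation has two halves: suitable graphs should lift, and no other graph should be a limit. We prove both halves for $K3$ surfaces with a three-dimensional limit. The noncompact model is the following.

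\begin{ex}\label{ex:TN}
Let $X\to\R^3$ be a multi-Taub-NUT space whose circles have length $\epsilon$ at infinity. The preimage of a segment which joins two monopoles and misses the others is a special Lagrangian sphere \cite{LO}. Its area is $\epsilon$ times the length of the segment.
\end{ex}

A $K3$ metric has no circle symmetry, but it acquires an approximate one when it collapses to dimension three. By Sun--Zhang \cite{SZ}, the limit is then a flat orbifold
\[
B=\T/\tau,\qquad \T=\R^3/\Lambda,\qquad \tau(x)=-x .
\]
Foscolo \cite{Foscolo} built such sequences by gluing cyclic and dihedral ALF spaces to a circle bundle. Picard and Trinca \cite[Theorems 1.4 and 1.7]{PT} carried Example \ref{ex:TN} over to his metrics. Given a segment in the smooth part of $B$ between two cyclic bubbles, they choose a sequence whose monopoles are lined up with the segment. They then perturb an explicit surface to a special Lagrangian sphere converging to the segment, and obtain chains of spheres shrinking to its ends. They also lift closed lines which avoid the bubbles to tori.

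Here we remove the choice of sequence, allow graphs which enter the dihedral bubbles, and prove the converse.

\subsection{Main result}
Let $(X_n,g_n)$ be any hyperk\"ahler $K3$ surfaces converging to $B$ in the Gromov--Hausdorff sense, and put $\epsilon_n=\Vol(X_n)/\Vol(B)$. We show in Section \ref{sec:collapse} that, along a subsequence, the collapse gives Gromov--Hausdorff approximations $\pi_n:X_n\to B$ and a \emph{datum}
\[
w:B\to\Z_{\geq0},\qquad \sum_{s\in B}w(s)=16 .
\]
We always assume that this subsequence has been taken. The datum is read off from the Euler numbers of the collapsing circle bundle. In Foscolo's examples, $w=k$ at a bubble of type $A_{k-1}$ and $w=m$ at a bubble of type $D_m$. The \emph{marked points} $p_1,\dots,p_{16}$ are the points of $B$ listed with multiplicity $w$.

A \emph{closed line} in $B$ is the image of a closed geodesic of $\T$. It is a circle, or an arc between two orbifold points. A \emph{segment} is the image of a compact straight segment of $\R^3$, possibly a point, which embeds in $B$ and is not a closed line. A segment contains at most one orbifold point, and only as an end. We call a segment $Z$ \emph{admissible} if
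\begin{enumerate}[label=(\roman*)]
\item each end of $Z$ is a marked point or an orbifold point, and
\item $w(Z):=\sum_{s\in Z}w(s)\geq2$.
\end{enumerate}

Special Lagrangian cycles may be singular or reducible. As in \cite{PT}, they are taken with respect to a Calabi--Yau structure compatible with $g_n$ which we are free to choose. We write $L_n\to Z$ if $\pi_n(L_n)\to Z$ in the Hausdorff distance.

\begin{thm}\label{thm:main}
Let $X_n$ be any sequence of hyperk\"ahler $K3$ surfaces collapsing to $B$, with datum $w$. Let $Z\subseteq B$ be a nonempty compact set with Hausdorff measure $\cH^2(Z)=0$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Along some subsequence, there are connected special Lagrangian cycles $L_n\to Z$.
\item Such cycles exist along the whole sequence.
\item $Z$ is a closed line or an admissible segment.
\end{enumerate}
For a closed line, the $L_n$ can be chosen to be smooth fibers of special Lagrangian torus fibrations of $X_n$. For an admissible segment with no marked point in its interior, they can be chosen to be smooth spheres.
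\end{thm}

\begin{rk}
Let $Z$ join a smooth marked point $p$ to an orbifold point $q$, with no marked point in between. If $w(q)\geq1$, then $Z$ lifts to a sphere. If $w(q)=0$ and $w(p)\geq2$, it lifts to a sphere which runs from $p$ to $q$ and back. If $w(q)=0$ and $w(p)=1$, it does not lift.
\end{rk}

\begin{rk}
The hypothesis $\cH^2(Z)=0$ cannot be weakened to $\cH^2(Z)<\infty$. Closed lines approximate the image of any flat two-torus in $\T$, so by a diagonal argument this image is also a limit. Reducible cycles are needed in (b); see Remark \ref{rk:reducible}.
\end{rk}

The lifts can be counted. Choose preimages $\tilde p_a\in\R^3$ of the marked points, equal points receiving equal preimages. Let $e_a$ be the standard basis of $\Z^{16}$. Let $\cR$ be the set of pairs $(y,\xi)$ with
\[
y=y_ae_a+y_be_b,\quad a<b,\quad y_a,y_b=\pm1,\qquad \xi\in y_a\tilde p_a+y_b\tilde p_b+\Lambda .
\]
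The \emph{path} of $(y,\xi)$ is the straight path $\sigma$ in $\T$ from $-y_b\tilde p_b$ to $y_a\tilde p_a$ with displacement $\xi$. We denote its image in $B$ by $|\sigma|$. Each pair will label a class $\gamma_n(y,\xi)\in H_2(X_n;\Z)$ of square $-2$. We call $X_n$ \emph{generic} if any two linearly independent integral classes have linearly independent periods in $\R^3$. This can be arranged by an arbitrarily small perturbation.

\begin{thm}\label{thm:count}
\begin{enumerate}
\item Let $L_n$ be irreducible special Lagrangians with area $O(\epsilon_n)$. Along a subsequence, one of two things happens. Either the $L_n$ are fibers of the torus fibrations above and converge to a closed line. Or they are smooth spheres of class $\gamma_n(y,\xi)$ for a fixed $(y,\xi)\in\cR$, and
\[
L_n\to|\sigma|,\qquad \epsilon_n^{-1}\Area(L_n)\to|\xi| .
\]
\item If $X_n$ is generic, each class $\gamma_n(y,\xi)$ contains exactly one special Lagrangian cycle. It is a smooth sphere, and it converges as in \textup{(1)}.
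\end{enumerate}
\end{thm}

For example, take a segment between distinct smooth points of weights $k_1,k_2\geq1$, with no marked point in between. For a generic sequence it is the limit of exactly $k_1k_2$ spheres.

At the other extreme, all graphs in one direction can be lifted at once. Here a point counts as parallel to every direction.

\begin{thm}\label{thm:aligned}
For every datum $w$ on $B$ and every direction $v$, there is a collapsing sequence with datum $w$, and a single Calabi--Yau structure on each $X_n$, for which every closed line and every admissible segment parallel to $v$ lifts as in Theorem \ref{thm:main}.

Let $Z$ be such a segment. For large $n$, the irreducible special Lagrangians over a small neighborhood of $Z$ are smooth spheres. They form a Dynkin diagram of type $D_{w(Z)}$ if $Z$ contains an orbifold point, and of type $A_{w(Z)-1}$ otherwise.
\end{thm}

Applying this to a segment and to its two ends gives the configuration of \cite{PT}.

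\begin{rk}
Our convergence refers to the ambient distance, whereas \cite{PT} also treats the induced metric of the spheres. We prove intrinsic convergence in Section \ref{sec:GH}, but only under a bounded geometry condition, which Foscolo's metrics satisfy. We do not treat bases of dimension one or two.
\end{rk}

\subsection{Related works}
Graphs are lifted by gluing in other Calabi--Yau geometries by Chiu--Lin \cite{ChiuLin} and Chiu--Li--Lin \cite{CLL}. Lin \cite{Lin} relates holomorphic discs on elliptic $K3$ surfaces to tropical discs. In the converse direction, Li \cite{Li} extracts gradient graphs from calibrated cycles in smooth adiabatic fibrations under a mass bound. Our Proposition \ref{prop:compact} is of the same type.

Our analytic input is the structure theory of Sun--Zhang \cite{SZ}. Ouyang--Tian \cite{OT} recover the Gromov--Hausdorff limit from the periods, as conjectured by Odaka--Oshima \cite{OO}. The torus periods \eqref{eq:Fperiod}, the primitivity in Lemma \ref{lem:roots}, and the convergence in Lemma \ref{lem:perturb} overlap with their results. We give separate proofs because we must keep track of the marked points.

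Several ideas are borrowed. The picture of two-cycles stretched between monopoles and their mirror images comes from physics; see Sen \cite{Sen}. Combining hyperk\"ahler rotation with Riemann--Roch is standard; see e.g.\ \cite{MW}. We close up the bubbles by collapsing their boundary circles, as in \cite{HHM}. Lemma \ref{lem:max} adapts Hartogs' classical argument on radii of holomorphy.

\subsection{Organization}
No submanifold is constructed by gluing. Riemann--Roch provides the cycles, and the work lies in locating them.

\textbf{Section 2.} We collect the facts about $K3$ surfaces that we use.

\textbf{Section 3.} The metric inside a bubble is unknown, but we can determine its intersection form. This attaches a charge and a displacement to each cycle lying over a graph.

\textbf{Section 4.} A maximum principle shows that limits of zero area consist of parallel lines.

\textbf{Section 5.} We show that period and displacement agree asymptotically. This rules out a concentration of area in the bubbles, and leads to Theorems \ref{thm:main} and \ref{thm:count}.

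\textbf{Section 6.} We adjust the periods to prove Theorem \ref{thm:aligned}.

\textbf{Section 7.} We discuss convergence of the induced metrics.

\section{Hyperk\"ahler four-manifolds}

\subsection{Triples}
A triple $\bom=(\omega_1,\omega_2,\omega_3)$ of two-forms on an oriented four-manifold is \emph{definite} if the matrix $\omega_i\wedge\omega_j$ is positive definite. Such a triple trivializes the bundle $\Lambda^+$ of a conformal structure. On a closed manifold this forces
\begin{equation}\label{eq:p1}
2\chi+3\sign=p_1(\Lambda^+)=0 .
\end{equation}
The triple is \emph{hyperk\"ahler} if it is closed and $\omega_i\wedge\omega_j=2\delta_{ij}\,d\mathrm{vol}$. Each unit vector $v\in\R^3$ then gives a complex structure $J_v$ with K\"ahler form $\omega_v=\sum v_i\omega_i$. Our triples are pointwise modelled on
\[
\omega_i^0=dx_i\wedge dt+dx_j\wedge dx_k\qquad\text{on }\R^3\times\R,
\]
where $(i,j,k)$ is cyclic. For $v=(1,0,0)$, this model has holomorphic coordinates $x_1+it$ and $x_2+ix_3$.

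\subsection{Special submanifolds}
Let $(v',v,v'')$ be an oriented orthonormal basis. The special Lagrangians of the Calabi--Yau structure $(\omega_{v'},\omega_v+i\omega_{v''})$ are the surfaces calibrated by $\omega_v$, that is, the $J_v$-holomorphic curves. Accordingly, a \emph{special Lagrangian cycle} in a hyperk\"ahler $K3$ surface $X$ is a nonzero effective divisor for some $J_v$. We call $v$ its \emph{direction}. An irreducible cycle is understood to have multiplicity one.

The \emph{period} of $\gamma\in H_2(X)$ is $\Pi(\gamma)=\int_\gamma\bom\in\R^3$. A cycle $L$ with direction $v$ satisfies $\Pi(L)=\Area(L)\,v$.

\begin{lem}\label{lem:RR}
Every nonzero integral class $\gamma$ with $\gamma^2\geq-2$ contains a special Lagrangian cycle. If $\gamma^2=0$, the cycle can be chosen through any given point. An irreducible cycle has square at least $-2$. If its square is $-2$, it is a smooth sphere and is the only cycle in its class.
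\end{lem}

\begin{proof}
Choose $v$ with $\Pi(\gamma)=|\Pi(\gamma)|v$. Then $\gamma$ has type $(1,1)$ for $J_v$, so it is dual to $c_1$ of a line bundle $\mathcal L$. Since $\gamma\ne0$ and $\omega_v\cdot\gamma\geq0$, the bundle $\mathcal L^{-1}$ has no sections. Riemann--Roch gives $h^0(\mathcal L)\geq2+\gamma^2/2$. The claims on irreducible cycles follow from adjunction and positivity of intersections.
\end{proof}

\subsection{Prescribing the periods}\label{sec:torelli}
We use the following consequence of Yau's theorem, the Torelli theorem and the surjectivity of the period map \cite[Chapter VIII]{BHPV}, \cite{KT}. Let $\alpha\in H_2(X;\R)^{\oplus3}$ satisfy $\alpha_i\cdot\alpha_j=2V\delta_{ij}$ with $V>0$, and write $\alpha(\gamma)=(\alpha_i\cdot\gamma)_i$. Suppose that $\alpha(\gamma)\neq0$ for all integral $\gamma$ of square $-2$. Then there is a hyperk\"ahler $K3$ surface of volume $V$, with its second homology lattice identified with that of $X$, whose period map is $\alpha$. Its metric is unique up to isometry and depends continuously on $\alpha$.

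\section{Collapsing K3 surfaces}\label{sec:collapse}

\subsection{The circle fibration}
For $Y\subseteq B$, we write $\tilde Y$ for its preimage in $\T$ or in $\R^3$.

\begin{prop}[Sun--Zhang]\label{prop:SZ}
After passing to a subsequence and rotating $\Lambda$, there are a finite set $S\subset B$ containing the orbifold points, radii $\delta_n\to0$, and continuous $o(1)$-Gromov--Hausdorff approximations $\pi_n:X_n\to B$ with the following properties.
\begin{enumerate}
\item Outside the $\delta_n$-neighborhood of $S$, the map $\pi_n$ is a smooth circle bundle. Its pullback to $\T$ has oriented fibers, and $\tau$ reverses their orientation.
\item Over each compact convex set $K\subset\R^3\setminus\tilde S$, the pullback has trivializations $K\times\R/\epsilon_n\Z$ in which $\bom_n-\bom^0\to0$ uniformly with all derivatives.
\end{enumerate}
\end{prop}

We explain how this form of the statement follows from \cite{SZ}. The curvature is locally bounded away from a finite set $S$. By \cite[Theorem 3.25]{SZ}, over compact domains in $B\setminus S$ there are circle fibrations which are almost Riemannian submersions, with uniformly bounded derivatives of all orders. On local universal covers, the triples subconverge smoothly to a Gibbons--Hawking triple. Its potential is constant by \cite[Theorem 4.3]{SZ}, so the limit is $\bom^0$, and the fibrations converge to the projection $(x,t)\mapsto x$.

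The forms $dx_i=-\iota_{\partial_t}\omega_i^0$ are parallel and change sign with the orientation of the fiber. This orients the fibers over $\T$ and fixes the coordinates on $\R^3$. To trivialize over $K$, parametrize one fiber at constant speed and transport it horizontally along rays. In particular, the fibers over a compact subset of $B\setminus S$ have asymptotically equal lengths. By volume comparison, small neighborhoods of $S$ carry a small fraction of the volume, so these lengths are $(1+o(1))\epsilon_n$. Finally, a diagonal argument gives $\delta_n$, and we extend $\pi_n$ over the remaining regions by coning off.

\subsection{Weights}
Fix a small $\delta>0$, take $n$ large, and drop $n$ from the notation. Let $B_0$ be the complement of the open $\delta$-balls around $S$, and let $\T_0\subset\T$ be its preimage. Let $\Sigma_s$ be the boundary of the ball around $s$. It is a sphere if $s$ is a smooth point, and a projective plane if $s$ is an orbifold point. We have
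\[
X=U\cup\bigcup_{s\in S}N_s,\qquad U=\pi^{-1}(B_0),\qquad N_s=\pi^{-1}\big(\overline{B_\delta(s)}\big).
\]
We call $N_s$ the \emph{bubble} at $s$. Decreasing $\delta$ only removes a collar from $N_s$, so the invariants below do not depend on $\delta$.

Fix a preimage $\tilde s\in\T$ of each $s\in S$. Let $\theta$ be a connection form of period $2\pi$ on the circle bundle over $\T_0$, and set
\[
\nu(s)=-\frac1{2\pi}\int_{\partial B_\delta(\tilde s)}d\theta,\qquad
w(s)=\begin{cases}\nu(s)&\text{at smooth points},\\ 2+\nu(s)/2&\text{at orbifold points}.\end{cases}
\]
At an orbifold point, $\nu(s)$ is even because the bundle descends to $\Sigma_s$. At a smooth point, $\tilde s$ and $-\tilde s$ give the same number. Stokes' theorem on $\T_0$ therefore gives $\sum w(s)=16$. We put $w=0$ outside $S$.

Let $\mathbb D_s\to\Sigma_s$ be the disc bundle associated with $\partial N_s\to\Sigma_s$. Then
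\[
\bar N_s=N_s\cup\mathbb D_s
\]
is a closed connected oriented smooth four-manifold containing $\Sigma_s$.

\subsection{Vertical cycles}
For a one-chain $c$ in $\T_0$, let $\langle c\rangle$ be the two-chain in $U$ swept out by the fibers over $c$. Note that $\langle\tau_*c\rangle=-\langle c\rangle$. A loop of class $\lambda\in H_1(\T_0)=\Lambda$ gives a class $F_\lambda\in H_2(X;\Z)$. By Proposition \ref{prop:SZ},
\begin{equation}\label{eq:Fperiod}
\epsilon_n^{-1}\Pi_n(F_\lambda)\to\lambda .
\end{equation}
Hence $I=\{F_\lambda:\lambda\in\Lambda\}$ has rank three.

A \emph{vertical cycle}, with integer or rational coefficients, is a two-cycle of the form
\[
\langle\Gamma\cap\T_0\rangle+\sum_{s\in S}E_s .
\]
Here the \emph{base chain} $\Gamma$ is a one-chain in $\T$ with boundary in $\tilde S$ which is radial inside the $\delta$-balls, and $E_s$ is a two-chain in $N_s$. The boundary of $E_s$ is a sum of fibers. Filling these with discs gives a class $\bar E_s\in H_2(\bar N_s)$. Two one-chains in general position in the three-manifold $B_0$ are disjoint. So two vertical cycles have intersection number
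\begin{equation}\label{eq:int}
\sum_{s\in S}\bar E_s\cdot\bar E_s' .
\end{equation}
In particular $I$ is isotropic, and vertical cycles are orthogonal to $I$.

We will use the following doubling construction. Make a class $\beta\in H_2(\bar N_s;\Z)$ transverse to $\Sigma_s$, so that its part in $N_s$ is bounded by fibers. A path from $z$ to $-z$ in $\T_0$ sweeps out a chain bounded by twice the fiber over $z$, up to sign. Hence there is a vertical cycle with $\bar E_s=2\beta$ and $E_{s'}=0$ for $s'\neq s$.

\subsection{Topology of the bubbles}

\begin{prop}\label{prop:bubble}
We have $w(s)\geq0$. The lattice $H_2(\bar N_s;\Z)/\mathrm{torsion}$ has a basis of $w(s)$ orthogonal classes of square $-1$. Every $\beta\in H_2(\bar N_s;\Z)$ satisfies $\beta\cdot\Sigma_s\equiv\beta^2\pmod 2$. If $s$ is a smooth point and $\Sigma_s$ is oriented, the basis can be chosen so that each element has intersection number $1$ with $\Sigma_s$.
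\end{prop}

\begin{proof}
\emph{Step 1: definiteness.} The lattice $H_2(X;\Z)$ has signature $(3,19)$, and $I$ is isotropic of rank three. So $I^\perp$ is negative semidefinite. The doubling construction and \eqref{eq:int} give $\beta^2\leq0$ for all $\beta\in H_2(\bar N_s;\Z)$. The intersection form of $\bar N_s$ is unimodular, hence negative definite. It is diagonal by Donaldson's theorem \cite{Donaldson}, which holds for every closed oriented smooth four-manifold with definite form. Let $r_s$ be its rank.

\emph{Step 2: Betti numbers.} Attach the disc bundle associated with $U\to B_0$ to $X\times[0,1]$ along $U\times\{1\}$. The result is an oriented cobordism from $X$ to $\bigsqcup\bar N_s$. Comparing signatures gives $\sum r_s=16$. Circle bundles have Euler characteristic zero, so
\[
24=\sum_s\big(\chi(\bar N_s)-\chi(\Sigma_s)\big)=8+\sum_s r_s-2\sum_s b_1(\bar N_s).
\]
Thus $b_1(\bar N_s)=0$ for all $s$, and
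\begin{equation}\label{eq:chisig}
2\chi(\bar N_s)+3\sign(\bar N_s)=4-r_s .
\end{equation}

\emph{Step 3: comparison with a model.} Suppose that $w=w(s)\geq0$. Let $N'$ be a large compact piece of an ALF space, of type $A_{w-1}$ if $s$ is smooth and of type $D_w$ otherwise. Type $A_{-1}$ means $\R^3\times S^1$. We use the standard description of these spaces \cite[Section 3]{Foscolo}. The triple of $N'$ is asymptotic to the Gibbons--Hawking triple with potential $1+\nu(s)/2r$, modulo the involution in the dihedral case. In particular $\partial N'\cong\partial N_s$ as circle bundles.

The closed manifold $\bar N'$ has $b_1=0$ and a negative definite form of rank $w$. In the cyclic case, disjoint rays from the $w$ monopoles close up to a basis of $(-1)$-spheres. In the dihedral case, $N'$ has $b_1=0$ and is negative definite of rank $w$, while $\mathbb D_s$ is a rational homology ball. Hence $2\chi(\bar N')+3\sign(\bar N')=4-w$.

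On boundary collars, the triples of $N_s$ and $N'$ are both $C^0$-close to triples of the form
\[
dx_i\wedge\vartheta+h\,dx_j\wedge dx_k,
\]
where $h>0$ and $\vartheta$ is a one-form positive on the fibers. Such triples are definite. They form a convex set, which is preserved by rescaling $x$. So we can interpolate to obtain a definite triple on $(X\setminus N_s)\cup N'$. Both this manifold and $X$ satisfy \eqref{eq:p1}. By additivity of $\chi$ and $\sign$, the quantity $2\chi+3\sign$ is the same for $\bar N_s$ and $\bar N'$. Now \eqref{eq:chisig} gives $r_s=w(s)$.

If $w(s)<0$, then trivially $r_s>w(s)$. Since $\sum r_s=16=\sum w(s)$, this case does not occur.

\emph{Step 4: the class of $\Sigma_s$.} By Proposition \ref{prop:SZ}(2), the frame $(\partial_{x_1},\partial_{x_2},\partial_{x_3},\partial_t)$ lifts to the spin structure defined by the triple. Along a fiber, this frame turns once relative to a frame which extends over the disc. So the spin structure of $N_s$ does not extend over the discs of $\mathbb D_s$, and the second Stiefel--Whitney class of $\bar N_s$ is dual to $\Sigma_s$. Wu's formula gives $\beta\cdot\Sigma_s\equiv\beta^2$.

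If $s$ is smooth, then $[\Sigma_s]$ has $w(s)$ odd coefficients in the diagonal basis, and $|\Sigma_s^2|=w(s)$. The coefficients are therefore $\pm1$, and we adjust the signs of the basis.
\end{proof}

Since $0\leq w\leq16$, we may pass to a subsequence on which $w$ is independent of $n$. This is the datum.

\subsection{Charge and displacement}
Index the basis of $H_2(\bar N_s)$ by $A_s=\{a:p_a=s\}$ and call its elements $e_a$. We take $\tilde s$ to be the image of $\tilde p_a$ for $a\in A_s$. A vertical cycle has a \emph{charge} $y\in\Q^{16}$ and a \emph{displacement} $\xi\in\R^3$, defined by
\[
\bar E_s=\sum_{a\in A_s}y_ae_a\ \text{ modulo torsion},\qquad \xi=\int_\Gamma dx .
\]
Replacing $(\tilde p_a,e_a)$ by $(-\tilde p_a,-e_a)$ is a harmless relabelling.

Let $b(z)$ be the coefficient of $\partial\Gamma$ at $z$. For smooth $s$, orient $\Sigma_s$ so that $\bar E_s\cdot\Sigma_s=b(\tilde s)-b(-\tilde s)$. Proposition \ref{prop:bubble} gives
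\begin{equation}\label{eq:bdry}
\begin{aligned}
b(\tilde s)-b(-\tilde s)&=\textstyle\sum_{a\in A_s}y_a&&\text{at smooth points},\\
b(\tilde s)&\equiv\textstyle\sum_{a\in A_s}y_a\pmod2&&\text{at orbifold points},
\end{aligned}
\end{equation}
where the second line is for integral cycles. The chain $\Gamma-\tau_*\Gamma$ has no boundary at the fixed points of $\tau$. So its boundary is determined by $y$, and vanishes if $y=0$.

\begin{lem}\label{lem:vertical}
\begin{enumerate}
\item Every integral $y$ and $\Gamma$ satisfying \eqref{eq:bdry} come from an integral vertical cycle.
\item An integral vertical cycle has $\xi\in\sum y_a\tilde p_a+\Lambda$.
\item The classes of rational vertical cycles fill $I^\perp\otimes\Q$. On this space, $(y,\xi)$ is a well-defined injective linear map, and $\gamma\cdot\gamma'=-y\cdot y'$. A class with $y=0$ equals $F_\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
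(1) Represent $\sum_{A_s}y_ae_a$ by a chain in $N_s$ bounded by fibers, as above. Add its boundary to the part of $\partial\langle\Gamma\cap\T_0\rangle$ over $\Sigma_s$. We obtain the fibers over a zero-cycle in $\Sigma_s$, with coefficients twisted by the fiber orientation. The twisted group $H_0(\Sigma_s)$ is $\Z$ for the sphere and $\Z_2$ for the projective plane. By \eqref{eq:bdry}, the zero-cycle bounds a one-chain in $\Sigma_s$. Subtracting the fibers over this chain closes up the cycle without changing $\bar E_s$.

(2) In the group $\T$ we have $\xi=\sum_z b(z)z$. Apply \eqref{eq:bdry}, noting that $2\tilde s=0$ at orbifold points.

(3) The intersection formula is \eqref{eq:int}. Every $y\in\Q^{16}$ occurs, by doubling, so $y$ depends only on the homology class.

Suppose that $y=0$. Replace $\Gamma$ by $\frac12(\Gamma-\tau_*\Gamma)$. This changes neither the two-cycle nor $\xi$, and makes $\Gamma$ closed. Push $\Gamma$ out of the balls onto their boundaries, and correct the $E_s$ accordingly. Now $\Gamma$ is a cycle in $\T_0$ of class $\xi$, and $E_s$ is a cycle in $N_s$ which vanishes in $H_2(\bar N_s;\Q)$. Since
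\[
H_3(\bar N_s,N_s;\Q)\cong H^1(\mathbb D_s;\Q)=0,
\]
it vanishes in $H_2(N_s;\Q)$. So the class is $F_\xi$.

As $\xi\mapsto F_\xi$ is injective, it follows that $(y,\xi)$ depends only on the class and determines it. The vertical classes thus form a space of dimension $16+3=\dim(I^\perp\otimes\Q)$.
\end{proof}

For $(y,\xi)\in\cR$, the path $\sigma$ satisfies \eqref{eq:bdry}. So there is a unique integral class $\gamma_n(y,\xi)$ with this charge and displacement. Its square is $-2$, and
\[
\gamma_n(y,\xi)+F_\mu=\gamma_n(y,\xi+\mu)\qquad(\mu\in\Lambda).
\]
The form on $H_2(X;\Z)$ is even. Hence Lemma \ref{lem:vertical} also shows:
\begin{equation}\label{eq:list}
\parbox{0.8\textwidth}{the class of an integral vertical cycle of square at least $-2$ is either $F_\lambda$ with $\lambda\in\Lambda$, or $\gamma_n(y,\xi)$ with $(y,\xi)\in\cR$.}
\end{equation}

\section{Limits of special Lagrangians}

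\subsection{Graphs}
Fix a unit vector $v$. The images in $B$ of the lines parallel to $v$ are called \emph{leaves}. They partition $B$. If $v$ is proportional to a lattice vector, all leaves are closed lines. Otherwise each leaf is an injectively immersed line, or a ray starting at an orbifold point.

An \emph{edge} is a component of finite length of a leaf with $S$ removed. So it is an open arc with ends in $S$, or a closed line missing $S$. A \emph{graph in direction $v$} is a compact set $G$ which is a finite union of edges $c_j$ and points of $S$. A nonempty connected graph lies in one leaf, so it is a closed line or a segment with ends in $S$. For each edge, choose a lift $\tilde c_j\subset\T$ and orient it by $v$. The other lift, oriented by $v$, is $-\tau_*\tilde c_j$.

\begin{lem}\label{lem:graph}
A graph $G$ has a neighborhood $\cU$ with the following property for large $n$. Every integral two-cycle in $\pi_n^{-1}(\cU)$ is homologous to an integral vertical cycle with base chain $\sum m_j\tilde c_j$, and with $y_a=0$ whenever $p_a\notin G$. Here $m_j$ is the degree of the projection of the cycle to the cylinder or torus over $c_j$.
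\end{lem}

\begin{proof}
Take $\delta$ so small that the edges meet the $\delta$-balls only radially. Let $\cU$ consist of the balls around $G\cap S$ and thin tubes around the rest of the edges. Then $\pi_n^{-1}(\cU)$ deformation retracts onto the union of these bubbles and the surfaces $\langle\tilde c_j\cap\T_0\rangle$. These surfaces freely generate the second homology of the union relative to the bubbles.
\end{proof}

\subsection{A maximum principle}
In this subsection, $L_n$ are special Lagrangian cycles with directions $v_n\to v$. We assume that $L_n\to Z$ and $\cH^2(Z)=0$. No area bound is assumed.

\begin{lem}\label{lem:max}
A straight segment in $\R^3\setminus\tilde S$ which is parallel to $v$ and meets $\tilde Z$ is contained in $\tilde Z$.
\end{lem}

\begin{proof}
Choose coordinates with $v=(1,0,0)$, and write $z=x_2+ix_3$. Suppose that $0\in\tilde Z$, that $(t_0,0,0)\notin\tilde Z$, and that the segment between these points misses $\tilde S$. We take $t_0>0$; in the other case, replace $x_1$ by $-x_1$ in the barrier below. For small $t_1,r>0$, the set
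\[
K=\{-t_1\leq x_1\leq t_0,\ |z|\leq r\}
\]
misses $\tilde S$, and its face $x_1=t_0$ misses $\tilde Z$.

The projection of $\tilde Z\cap K$ to the $z$-plane has measure zero. After decreasing $r$, we may assume that it meets the circle $|z|=r$ in a compact set $E$ of length zero. Choose a smooth function $u$ on this circle with
\[
\text{mean zero},\qquad u\leq t_1/2,\qquad u\leq-t_0-1\ \text{ on }E .
\]
Extend $u$ harmonically to the disc, so that $u(0)=0$ and $u\leq t_1/2$. For small $\kappa>0$, the function
\[
\phi=x_1+u(z)+\kappa|x|^2
\]
is negative on $\tilde Z\cap\partial K$ and zero at the origin.

Pull $L_n$ back to $K\times\R/\epsilon_n\Z$. By Hausdorff convergence, for large $n$ the maximum of $\phi$ on this curve is attained over the interior of $K$. But $\phi$ is strictly plurisubharmonic for the flat structure. By Proposition \ref{prop:SZ}(2), it is strictly plurisubharmonic for $J_{v_n}$ when $n$ is large. This contradicts the maximum principle on the normalization of the curve.
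\end{proof}

\begin{prop}\label{prop:shape}
If the $L_n$ are connected, then $Z$ is a closed line or a segment with ends in $S$.
\end{prop}

\begin{proof}
The set $Z$ is connected, so it suffices to show that it is a graph.

Suppose that $v$ is not proportional to a lattice vector. The closure of a half-line in direction $\pm v$ then contains a two-torus, so $\tilde Z$ contains no such half-line. By Lemma \ref{lem:max}, each point of $Z\setminus S$ lies on an edge contained in $Z$ with ends in $S$. There are only finitely many such edges.

Suppose now that the leaves are closed. Let $f$ be the distance to a leaf which meets $Z$. This function is Lipschitz and constant on leaves. If $f$ is not zero on $Z$, then $f(Z)$ is a nontrivial interval. For $t\in f(Z)\setminus f(S)$, Lemma \ref{lem:max} shows that $Z\cap f^{-1}(t)$ contains a whole leaf. This contradicts Eilenberg's inequality \cite[2.10.25]{Federer},
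\[
\int^*\cH^1\big(Z\cap f^{-1}(t)\big)\,dt\leq C\,\cH^2(Z)=0 .
\]
So $Z$ lies in one closed leaf, and it is a graph by Lemma \ref{lem:max}.
\end{proof}

\subsection{Cycles of bounded area}

\begin{prop}\label{prop:compact}
Let $L_n$ be special Lagrangian cycles with $\Area(L_n)=O(\epsilon_n)$. Along a subsequence, their directions converge to some $v$, and $L_n$ converges to a graph $G$ in direction $v$. The multiplicities $m_j$ of Lemma \ref{lem:graph} are positive and independent of $n$. The displacement of $L_n$ is $\ell v$, where
\begin{equation}\label{eq:lower}
\ell=\sum_j m_j\,\mathrm{length}(c_j)\leq\liminf\epsilon_n^{-1}\Area(L_n).
\end{equation}
\end{prop}

\begin{proof}
Pass to a subsequence with $v_n\to v$ and $L_n\to G$ for a compact set $G$. Let $x\in G\setminus S$, and let $r>0$ be small. Lift $L_n$ to $B_r(x)\times\R$, where the metric converges smoothly to the Euclidean one. By the monotonicity formula, the lift has area at least $cr^2$ in a ball of radius $r/2$ centered at one of its points close to $\{x\}\times\R$. This ball covers its image at most $r/\epsilon_n+1$ times. Hence, with a universal $c'>0$,
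\begin{equation}\label{eq:density}
\Area\big(L_n\cap\pi_n^{-1}(B_r(x))\big)\geq c'r\epsilon_n\qquad\text{for large }n .
\end{equation}
A covering argument now gives $\cH^1(G)<\infty$. By Lemma \ref{lem:max}, $G\setminus S$ is a union of edges. Their lengths are bounded below, so $G$ is a graph.

Work in a thin tube around a compact piece of $\tilde c_j$, with coordinates in which this edge lies on the $x_1$-axis. On the part of $L_n$ in the tube, $x_2\to0$ uniformly. Let $\eta(x_1)\geq0$ be smooth with support inside the piece. By Proposition \ref{prop:SZ}(2), the area bound and Stokes' theorem,
\begin{equation}\label{eq:mass}
\begin{aligned}
\int_{L_n}\eta\,dA=\int_{L_n}\eta\,\omega_{v_n}
&=\int_{L_n}\eta\,dx_1\wedge dt-\int_{L_n}x_2\,d\eta\wedge dx_3+o(\epsilon_n)\\
&=m_j\epsilon_n\int\eta\,dx_1+o(\epsilon_n).
\end{aligned}
\end{equation}
So $m_j\geq1$ by \eqref{eq:density}, and $m_j$ is bounded by the area bound. We pass to a subsequence on which it is constant. Summing \eqref{eq:mass} over pieces which exhaust the edges gives \eqref{eq:lower}.
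\end{proof}

\section{Construction of special Lagrangians}

\subsection{Periods}
Inequality \eqref{eq:lower} could be strict if area concentrated in the bubbles. For the classes $\gamma_n(y,\xi)$ we exclude this by applying the inequality to all their translates by $I$.

\begin{prop}\label{prop:period}
For each $(y,\xi)\in\cR$, we have $\epsilon_n^{-1}\Pi_n(\gamma_n(y,\xi))\to\xi$.
\end{prop}

\begin{proof}
Put $\zeta_n=\epsilon_n^{-1}\Pi_n(\gamma_n(y,\xi))$. For every $\mu\in\Lambda$, the class $\gamma_n(y,\xi+\mu)$ contains a special Lagrangian cycle by Lemma \ref{lem:RR}.

By \eqref{eq:Fperiod}, we can choose $\mu_n\in\Lambda$ so that $\gamma_n(y,\xi+\mu_n)$ has period $O(\epsilon_n)$. By Proposition \ref{prop:compact}, every subsequence has a further subsequence on which the displacement $\xi+\mu_n$ is constant. Hence $\mu_n$ is bounded, and so is $\zeta_n$.

Let $\zeta$ be a subsequential limit of $\zeta_n$. For fixed $\mu$, the cycles of class $\gamma_n(y,\xi+\mu)$ have area $(|\zeta+\mu|+o(1))\epsilon_n$. So \eqref{eq:lower} gives $|\xi+\mu|\leq|\zeta+\mu|$, that is,
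\[
2\mu\cdot(\xi-\zeta)\leq|\zeta|^2-|\xi|^2\qquad\text{for all }\mu\in\Lambda .
\]
A linear function which is bounded above on a lattice is zero. Thus $\zeta=\xi$.
\end{proof}

\subsection{Tori}

\begin{prop}\label{prop:tori}
Let $\lambda\in\Lambda$ be primitive. For large $n$, the surface $X_n$ has a special Lagrangian torus fibration with fiber class $F_\lambda$. Every sequence of fibers subconverges to a closed line parallel to $\lambda$, and every such line is a limit of smooth fibers.
\end{prop}

\begin{proof}
Fix a closed line $Z_0$ parallel to $\lambda$ which misses $S$. Its length is $|\lambda|$. By Lemma \ref{lem:RR}, there are cycles $L_n$ of class $F_\lambda$ through points $z_n$ with $\pi_n(z_n)\to x\in Z_0$. Let $C_n$ be an irreducible component of $L_n$ through $z_n$.

Apply Proposition \ref{prop:compact} along any subsequence. The limit graph of $L_n$ has $\ell=|\lambda|$ and contains $x$, so $Z_0$ is its only edge. The limit of $C_n$ is connected and contains $x$, so it is $Z_0$. Hence $[C_n]$ is a positive multiple of $F_\lambda$, and comparing areas gives $C_n=L_n$. Thus $L_n$ is irreducible for large $n$.

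A second cycle in the class $F_\lambda$ does not contain $L_n$, since the two have equal areas. It is therefore disjoint from $L_n$, as $F_\lambda^2=0$. The pencil they span is a holomorphic map $X_n\to\mathbb P^1$. One fiber is reduced and irreducible, so all fibers are connected by Stein factorization. All but finitely many are smooth, and these are tori by adjunction.

A sequence of fibers subconverges to a connected graph with $\ell=|\lambda|>0$. The charge is zero, so $\Gamma-\tau_*\Gamma$ is a nonzero cycle. The graph is therefore a closed line. To obtain a given closed line, take smooth fibers through points converging to one of its points.
\end{proof}

\subsection{Spheres}

\begin{prop}\label{prop:spheres}
Let $(y,\xi)\in\cR$ have path $\sigma$, and let $L_n$ be special Lagrangian cycles of class $\gamma_n(y,\xi)$.
\begin{enumerate}
\item If the $L_n$ are connected, then $L_n\to|\sigma|$.
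\item If $|\sigma|$ is not a closed line, then $L_n$ is connected for large $n$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop:period}, $\epsilon_n^{-1}\Area(L_n)\to|\xi|$. It suffices to argue along a subsequence as in Proposition \ref{prop:compact}, with limit graph $G$ and base chain $\Gamma$.

(1) The graph $G$ is connected. It contains $p_a$, because $y_a\neq0$. If $\xi=0$, then $G$ has no edges, and $G=\{p_a\}=|\sigma|$.

If $\xi\neq0$, then $v=\xi/|\xi|$, and both $G$ and $|\sigma|$ lie in the leaf through $p_a$. Consider
\[
\Delta=(\Gamma-\tau_*\Gamma)-(\sigma-\tau_*\sigma).
\]
This is a cycle by \eqref{eq:bdry}. It lies over that leaf, and satisfies $\tau_*\Delta=-\Delta$ and $\int_\Delta dx=0$. If the leaf is not closed, then $\Delta=0$. If it is closed, its preimage is one closed geodesic or two exchanged by $\tau$. Orient them by $v$. The coefficients of $\Delta$ on them are equal and sum to zero, so again $\Delta=0$. All multiplicities of $\Gamma$ are positive, so $G=|\sigma|$.

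(2) Suppose that the $L_n$ are disconnected. By Lemma \ref{lem:graph}, each connected component is homologous to an integral vertical cycle. The components are orthogonal, and their squares are even, nonpositive, and sum to $-2$. So some component has square zero. By \eqref{eq:list}, its class is $F_\mu$ with $0\neq\mu\in\Lambda$. By the area bound, we may take $\mu$ independent of $n$.

The rest of $L_n$ has class $\gamma_n(y,\xi-\mu)$. Adding the areas and using Proposition \ref{prop:period}, we get
\[
|\xi|=|\mu|+|\xi-\mu| .
\]
So $\xi=t\mu$ with $t\geq1$. Then $\sigma$ runs through a whole closed geodesic, contrary to the hypothesis.
\end{proof}

\subsection{Special Lagrangians near a segment}
For a segment $Z$, let $\cR(Z)$ be the set of pairs in $\cR$ with $|\sigma|\subseteq Z$.

\begin{prop}\label{prop:near}
Let $Z$ be a segment with ends in $S$. The charge maps $\cR(Z)$ bijectively onto a root system. Its type is $D_{w(Z)}$ if $Z$ contains an orbifold point and $A_{w(Z)-1}$ otherwise, and it is empty if $w(Z)\leq1$.

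There is a neighborhood $\cU$ of $Z$ such that, for large $n$, every irreducible special Lagrangian in $\pi_n^{-1}(\cU)$ is a smooth sphere of class $\gamma_n(y,\xi)$ with $(y,\xi)\in\cR(Z)$.
\end{prop}

\begin{proof}
If $Z$ contains an orbifold point, then $\tilde Z\subset\T$ is a single arc. Each $y=\pm e_a\pm e_b$ with $p_a,p_b\in Z$ has exactly one path inside this arc. Otherwise $\tilde Z$ consists of two disjoint arcs, and we relabel so that all $\tilde p_a$ with $p_a\in Z$ lie on one of them. Then exactly the charges $e_a-e_b$ have a path inside $\tilde Z$, and it is unique. This proves the first claim.

Take $\cU$ from Lemma \ref{lem:graph}, and let $C\subset\pi_n^{-1}(\cU)$ be irreducible. It is homologous to an integral vertical cycle with base chain $\Gamma$ in $\tilde Z$, and its charge is supported on the marked points of $Z$. Arcs carry no nonzero cycles, so $y$ determines $\Gamma-\tau_*\Gamma$, and hence $\xi$. In particular $y=0$ would give $[C]=0$, which is impossible.

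Therefore $C^2=-|y|^2=-2$, and $C$ is a smooth sphere. In the case of two arcs, the boundary of $\Gamma-\tau_*\Gamma$ has degree zero on each arc, so $\sum y_a=0$. In both cases $y$ is the charge of a pair in $\cR(Z)$. The displacement agrees with that of the pair, because it is determined by $y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Clearly (b) implies (a).

Assume (a). Pass to a subsequence on which the directions converge. By Proposition \ref{prop:shape}, we may suppose that $Z$ is a segment with ends in $S$. By Proposition \ref{prop:near}, the components of $L_n$ are spheres labelled by the finite set $\cR(Z)$. Pass to a subsequence on which the set of labels which occur is constant. Then Proposition \ref{prop:spheres}(1) shows that $Z$ is the union of the corresponding sets $|\sigma|$. Each of these contains two of the sixteen marked points, and ends at marked or orbifold points. So $Z$ is admissible, and (c) holds.

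Assume (c). Closed lines are handled by Proposition \ref{prop:tori}, so let $Z$ be an admissible segment. We choose a pair in $\cR(Z)$ with $|\sigma|=Z$ as follows.
\begin{itemize}
\item If both ends are marked, write them as $p_a,p_b$ with $a\neq b$. This is possible even when $Z$ is a point, since $w(Z)\geq2$. Take the path which covers $Z$ once.
\item Otherwise one end is an unmarked orbifold point $q$, and the other is some $p_a$. There is an index $b\neq a$ with $p_b\in Z$. Take the path which runs from $p_b$ to $q$ and continues straight on in $\T$ until it reaches a preimage of $p_a$.
\end{itemize}
By Lemma \ref{lem:RR}, the class $\gamma_n(y,\xi)$ contains a cycle $L_n$. By Proposition \ref{prop:spheres}, $L_n$ is connected for large $n$ and $L_n\to Z$. This proves (b).

Finally, suppose that the interior of $Z$ is unmarked. The components of $L_n$ are smooth spheres labelled by $\cR(Z)$. If $Z$ is a point, any component converges to it. Otherwise, since $L_n\to Z$, for large $n$ some component has a nonconstant path. The image of that path ends at marked or orbifold points, so it is all of $Z$. As $\cR(Z)$ is finite, these components converge to $Z$ by Proposition \ref{prop:spheres}(1). \qed

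\subsection{Proof of Theorem \ref{thm:count}}
(1) By Proposition \ref{prop:compact} and \eqref{eq:list}, along a subsequence $[L_n]$ is $F_\mu$ or $\gamma_n(y,\xi)$, with fixed labels. In the second case, apply Lemma \ref{lem:RR} and Propositions \ref{prop:period} and \ref{prop:spheres}.

In the first case, write $\mu=k\lambda$ with $\lambda$ primitive and $k\geq1$. The curve $L_n$ is holomorphic for the same complex structure as the fibration of Proposition \ref{prop:tori}, and has zero intersection with its fibers. So it lies in a fiber. Comparing areas shows that $k=1$ and that $L_n$ is the whole fiber.

(2) The components of a cycle have parallel periods. If $X_n$ is generic, the components of a cycle of class $\gamma=\gamma_n(y,\xi)$ therefore have classes which are positive multiples of $\gamma$. A class of square $-2$ is primitive, so the cycle is irreducible. Now apply Lemma \ref{lem:RR} and Propositions \ref{prop:period} and \ref{prop:spheres}. \qed

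\section{Realignment of the periods}

\subsection{The roots orthogonal to the tori}

\begin{lem}\label{lem:roots}
For large $n$, the integral classes in $I^\perp$ of square at least $-2$ are exactly the $F_\lambda$ and the $\gamma_n(y,\xi)$. In particular, $I$ is a primitive sublattice.
\end{lem}

\begin{proof}
Suppose that there are other such classes along a subsequence. By \eqref{eq:Fperiod}, after adding elements of $I$ we may assume that their periods are $O(\epsilon_n)$. They contain special Lagrangian cycles by Lemma \ref{lem:RR}. Proposition \ref{prop:compact} and \eqref{eq:list} now give a contradiction.
\end{proof}

\subsection{Moving the periods}
Let $X_n$ be a collapsing sequence with datum $w$. One exists for every $w$ by \cite{Foscolo}. Fix a basis $\beta_1,\dots,\beta_{19}$ of $I^\perp\otimes\Q$ made of classes $F_\lambda$ and $\gamma_n(y,\xi)$, with labels independent of $n$. By \eqref{eq:Fperiod} and Proposition \ref{prop:period}, there are $\kappa_n\to0$ such that $[\bom_n]$ belongs to
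\[
\mathcal P_n=\Big\{\alpha:\ \alpha_i\cdot\alpha_j=2\Vol(X_n)\delta_{ij},\ \ \big|\epsilon_n^{-1}\alpha(\beta_k)-\xi(\beta_k)\big|<\kappa_n\ \text{for all }k\Big\}.
\]

The restriction of $\alpha$ to $I^\perp$ determines $\alpha$ up to a change
\begin{equation}\label{eq:M}
\alpha_i\mapsto\alpha_i+\sum_jM_{ij}\phi_j,
\end{equation}
where $\phi_j$ is the basis of $I\otimes\R$ with $\alpha_i\cdot\phi_j=\delta_{ij}$. This changes the matrix $\alpha_i\cdot\alpha_j$ by $M+M^t$. So $\mathcal P_n$ is an affine bundle over a convex open set of restrictions, with fiber the skew-symmetric matrices. In particular it is connected.

The conditions $\alpha(\gamma)=0$, for integral $\gamma$ of square $-2$, define a locally finite family of submanifolds of codimension three. Their complement $\mathcal P_n^\circ$ is therefore path connected. Its points are periods of smooth $K3$ surfaces, by Section \ref{sec:torelli}.

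\begin{lem}\label{lem:perturb}
Let $X_n'$ have period $\alpha_n\in\mathcal P_n^\circ$. Then $X_n'$ converges to $B$. Along a subsequence, it has datum $w$, and its charge and displacement agree with those of $X_n$.
\end{lem}

\begin{proof}
First suppose that $X'_n$ converges to some flat orbifold $B'=(\R^3/\Lambda')/\tau$. We use primes for the associated objects. The two volumes are equal, so $c=\epsilon_n'/\epsilon_n=\Vol(B)/\Vol(B')$ is constant.

Decompose an isotropic class $F$ along the positive three-plane spanned by $\alpha_n$ and its orthogonal complement. Both parts have norm $|\alpha_n(F)|/\sqrt{2\Vol(X_n)}$. For fixed generators of $I$ and $I'$, this is $O(\epsilon_n^{1/2})$. Their intersection numbers thus tend to zero, and so vanish for large $n$. An isotropic sublattice has rank at most three, and $I$ and $I'$ are primitive. Hence $I=I'$.

Comparing periods on $I$ gives $\Lambda=c\Lambda'$. Then $c=\Vol(B)/\Vol(B')=c^3$, so $c=1$ and $\Lambda'=\Lambda$.

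By Lemma \ref{lem:roots}, both $y$ and $y'$ map the $(-2)$-classes of $I^\perp$ onto the root system $D_{16}$. They therefore differ by a signed permutation. After passing to a subsequence and relabelling, $y'=y$. For fixed $(y,\xi)\in\cR$, we have $\epsilon_n^{-1}\alpha_n(\gamma_n(y,\xi))\to\xi$ by the definition of $\mathcal P_n$. The displacement $\xi'$ of this class lies in a fixed coset of $\Lambda$. By \eqref{eq:Fperiod} and Proposition \ref{prop:period} for $X'_n$, it is bounded and equals $\xi$ for large $n$.

It follows that
\[
(\tilde p'_a-\tilde p_a)\pm(\tilde p'_b-\tilde p_b)\in\Lambda\qquad(a\neq b).
\]
So all the $\tilde p'_a-\tilde p_a$ equal a single two-torsion point of $\T$. Translation by this point is an isometry of $B$ and preserves displacements. After composing $\pi_n'$ with it, the two data agree.

It remains to prove convergence. Suppose that $d_{GH}(X'_n,B)\geq\eta_0>0$ along a subsequence, and let $0<\eta<\eta_0$. A path in $\mathcal P_n^\circ$ from $[\bom_n]$ to $\alpha_n$ contains a surface at distance exactly $\eta$ from $B$. These surfaces have volume tending to zero, and subconverge to a space $B_\eta$ at distance $\eta$ from $B$. By \cite[Theorem 1.1]{SZ}, $B_\eta$ is a flat orbifold $\T'/\tau$ or has dimension at most two.

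The essential dimension of Ricci limit spaces is lower semicontinuous under measured Gromov--Hausdorff convergence \cite[Theorem 1.5]{Kitabeppu}. So the second case is impossible for small $\eta$. In the first case, the argument above gives $B_\eta\cong B$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:aligned}}
Choose an injective $\Q$-linear map $\varphi:\Q^{16}\to\R$. Prescribe $\alpha_n$ on $I^\perp$ by
\[
\alpha_n=\epsilon_n\big(\xi+t_n\varphi(y)\,v\big),
\]
with $t_n$ so small that this restriction is allowed in $\mathcal P_n$. If $t_n$ avoids a countable set, then $\alpha_n$ is nonzero on all $(-2)$-classes of $I^\perp$. For $\gamma\notin I^\perp$, the vector $\alpha_n(\gamma)$ is a nonconstant affine function of the skew part of $M$ in \eqref{eq:M}. So a generic extension lies in $\mathcal P_n^\circ$. By Lemma \ref{lem:perturb}, we obtain a collapsing sequence $X_n'$ with datum $w$.

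On $X_n'$, every class whose displacement is parallel to $v$ has period parallel to $v$. The cycles used in Theorem \ref{thm:main} to lift sets parallel to $v$ lie in such classes. Up to orientation, they are all $J_v$-holomorphic. So they are special Lagrangian for a single Calabi--Yau structure.

Let $Z$ be an admissible segment parallel to $v$, and take $\cU$ from Proposition \ref{prop:near}. Call a root in $\cR(Z)$ positive if its period is a positive multiple of $v$. Up to orientation, the irreducible special Lagrangians over $\cU$ are $J_v$-holomorphic spheres labelled by positive roots. Distinct spheres have $y\cdot y'\leq0$, by positivity of intersections. By Proposition \ref{prop:spheres}, each positive root is represented by a cycle over $\cU$, so it is a nonnegative integer combination of the spheres. Hence the spheres correspond exactly to the simple roots. \qed

\begin{rk}\label{rk:reducible}
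Suppose that a segment $Z$ in the smooth part of $B$ contains exactly three marked points $p_1,p_2,p_3$, distinct and in this order, with $p_1$ and $p_3$ as its ends. In the sequence of Theorem \ref{thm:aligned}, there are only two irreducible special Lagrangians near $Z$. They converge to $[p_1,p_2]$ and $[p_2,p_3]$, so $Z$ has no irreducible lift. For a generic sequence with the same datum, $Z$ lifts to a smooth sphere by Theorem \ref{thm:count}.
\end{rk}

\section{Gromov--Hausdorff convergence}\label{sec:GH}

Let $Z$ be a segment with distinct marked ends and unmarked interior. The proof of Theorem \ref{thm:main} starts from a path covering $Z$ once. Passing to a component can only decrease the area, so by \eqref{eq:lower} the resulting smooth spheres satisfy
\begin{equation}\label{eq:area}
L_n\to Z,\qquad \epsilon_n^{-1}\Area(L_n)\to\mathrm{length}(Z).
\end{equation}

\begin{prop}
Over each compact arc in $Z\setminus S$, the sphere $L_n$ is, for large $n$, a graph over the cylinder of fibers, and the graphing function tends to zero with all derivatives. Suppose in addition that $X_n$ has curvature $O(\epsilon_n^{-2})$ and injectivity radius at least $c\,\epsilon_n$. Then $(L_n,g_n|_{L_n})$ converges to $Z$ in the Gromov--Hausdorff sense.
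\end{prop}

\begin{proof}
By \eqref{eq:lower} and \eqref{eq:area}, every edge of $Z$ has multiplicity one. Lift $L_n$ to the cover $K\times\R$ of a tube around the arc. The lifts are minimal and $\epsilon_n$-periodic in $t$, and their supports converge to the plane $\tilde c_j\times\R$. By \eqref{eq:mass}, their area measures converge to that of the plane with multiplicity one. Allard's theorem \cite{Allard} and elliptic regularity give the first claim.

Fix a small $\delta$. Outside the $\delta$-balls around $S$, the sphere $L_n$ consists of almost isometric copies of flat cylinders of circumference $\epsilon_n$, one for each edge. By \eqref{eq:area}, the rest of $L_n$ has area at most $(C\delta+o(1))\epsilon_n$.

Under the additional hypothesis, the monotonicity formula shows that intrinsic balls in $L_n$ of radius $c_1\epsilon_n$ have area at least $c_2\epsilon_n^2$. A maximal $c_1\epsilon_n$-separated subset of $L_n\cap N_s$ therefore has at most $(C\delta+o(1))/\epsilon_n$ points. The set $L_n\cap N_s$ is connected, because $L_n$ is connected and the cylinders are arranged along an interval. So its diameter in $L_n$ is at most $C\delta+o(1)$.

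Thus $L_n$ is a chain of thin cylinders, joined and capped by pieces of small diameter. Its Gromov--Hausdorff distance from $Z$ is at most $C\delta+o(1)$. Let $\delta\to0$.
\end{proof}

Foscolo's metrics, built from fixed smooth ALF spaces, have bounded geometry after rescaling by $\epsilon_n^{-2}$. So the proposition applies to the sequences of \cite{PT}. For tori over a closed line missing $S$, the first paragraph of the proof gives intrinsic convergence with no additional hypothesis.

\end{document}
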